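\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\title{Minimizing movements for singularly perturbed gradient flows with arbitrary critical sets: the energy balance and its regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the joint limit of vanishing viscosity $\eps$ and time step $\tau$ in the minimizing movement scheme for $\eps\dot u=-\nabla_xF(t,u)$ in $\R^n$. The limit is known to dissipate energy only at jumps under structural conditions on the critical points of $F$. We prove that no such condition is needed when $F$ is of class $C^1\cap C^{n-1,1}$, whether $\eps/\tau$ diverges or has a finite positive limit. The main tool is a Morse--Sard theorem for time-dependent critical values, which also applies to smooth Fredholm energies on Hilbert spaces. For diverging $\eps/\tau$ the regularity is sharp: for all $n\ge2$ and $\alpha<1$ we construct a $C^{n-1,\alpha}$ energy, with at most two critical points at each time, whose limit evolution dissipates energy while moving continuously.
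\end{abstract}

\noindent{\bf Keywords:} gradient flow, minimizing movement, Balanced Viscosity solutions, Morse--Sard theorem, degenerate critical points

\section{Introduction}

We consider the singularly perturbed gradient flow
\begin{equation}\label{flow}
\eps\dot u(t)=-\nabla_xF(t,u(t)),\qquad u(0)=u^0,
\end{equation}
of a nonconvex energy $F:[0,T]\times X\to\R$ on $X=\R^n$, and its approximation by the minimizing movement scheme
\begin{equation}\label{scheme}
u^k\in\operatorname*{argmin}_{x\in X}\Big\{F(k\tau,x)+\frac{\eps}{2\tau}|x-u^{k-1}|^2\Big\},\qquad k=1,\dots,\lfloor T/\tau\rfloor .
\end{equation}
When $\eps,\tau\to0$ and $\eps/\tau\to\lambda\in(0,+\infty]$, one expects to obtain a discontinuous curve $u$ of critical points which satisfies
\begin{equation}\label{balance}
F(t,u_+(t))+\sum_{r\in J\cap[s,t]}c(r,u_-(r),u_+(r))=F(s,u_-(s))+\int_s^t\partial_tF(r,u(r))\,dr .
\end{equation}
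Here $J$ is a countable set of jump times and $c$ is a transition cost depending on $\lambda$.

\smallskip\noindent{\bf Our motivation.}
Identity \eqref{balance} says that viscosity survives in the limit only at the jumps. The a priori estimates give less, namely a nonnegative measure in place of the sum, and this measure might have a diffuse part. To our knowledge, the diffuse part has so far been excluded only through hypotheses on the critical points of $F$. These hold for generic energies, but they are hard to verify for a given one, and they fail for many energies of class $C^\infty$. We ask whether they are needed at all.

\smallskip\noindent{\bf Results in the literature.}
Zanini \cite{Z} described the limit of \eqref{flow} under transversality conditions. Agostiniani and Rossi \cite{AR} obtained compactness when the critical points of $F(t,\cdot)$ are isolated. Under a further inequality of \L ojasiewicz type they proved \eqref{balance}, and they called the limit a \emph{Balanced Viscosity solution}.

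The scheme \eqref{scheme} was analysed by Scilla and Solombrino \cite{SS}, whose work is our starting point. Their two main theorems give \eqref{balance} with the cost of \cite{AR} if $\lambda=+\infty$, and with a discrete cost, modelled on that of Minotti and Savar\'e \cite{MS}, if $\lambda<+\infty$. Besides the basic conditions {\bf(F0)}--{\bf(F2)} of Section~\ref{prel}, they assume isolated critical points {\bf(F3)}, the \L ojasiewicz-type inequality {\bf(F4)}, and Lipschitz dependence of the gradient on time {\bf(F5)}.

Two later papers allow nonisolated critical points. Almi, Fornasier, Klemenc and Scagliotti \cite{AFKS} treat a scheme in metric spaces in which loading and relaxation alternate. They keep versions of {\bf(F4)}--{\bf(F5)}, and require each critical set to consist of well separated, rectifiably connected compact pieces. Agostiniani, Rossi and Savar\'e \cite{ARS} study \eqref{flow} for nonsmooth energies on Hilbert spaces. If the critical values of each $F(t,\cdot)$ form a null set, they construct \emph{Dissipative Viscosity solutions}, for which a diffuse dissipation is not ruled out. They prove pointwise compactness when the critical sets are totally disconnected at all but countably many times. Finally, they prove that the dissipation is purely atomic when the critical set in time and space is countably $\cH^1$-rectifiable.

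\smallskip\noindent{\bf Description of our results.}
We show that \eqref{balance} follows from smoothness alone. Our assumption {\bf(R)} is that the space derivatives of $F$ of orders $1,\dots,n-1$ are locally Lipschitz. It is empty for $n=1$ and it holds for every $F\in C^n$. Under {\bf(F0)}--{\bf(F2)} and {\bf(R)}, Theorems~\ref{main1} and~\ref{main2} show that, along a subsequence, the discrete energies and powers converge, and \emph{every} pointwise selection $u$ of cluster points of the discrete solutions is stable outside a countable set of times and satisfies \eqref{balance}. Nothing is assumed about the critical sets. If they are totally disconnected, the convergence is pointwise and $u$ is regulated.

For $\lambda=+\infty$ the cost is exactly that of \cite{AR,SS}. For $\lambda<+\infty$ it is a relaxation of the cost of \cite{SS}, and the two agree if $F(t,\cdot)\in C^\infty$, if the stable states are countable, or if $n\le2$. For $\lambda<+\infty$ and $n\le2$ even {\bf(R)} can be omitted. Our proofs also work with {\bf(F4)}--{\bf(F5)} in place of {\bf(R)}, so the results of \cite{SS} are included.

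The key step is Theorem~\ref{sard}. It states that if $e(t)$ is a critical value of $F(t,\cdot)$, then, outside an $\cH^1$-null part of the graph of $e$, the only possible value of $e'(t)$ is $\partial_tF$ at the corresponding critical points. For autonomous $F$ and $e(t)=t$ this is the Morse--Sard theorem in the form due to Bates \cite{Mo,Ba}. The proof uses a version of Morse's decomposition in which time is a parameter. The result passes to smooth Fredholm energies on Hilbert spaces, where it makes the rectifiability assumption of \cite{ARS} unnecessary for atomicity (Corollary~\ref{hilbert}).

Theorem~\ref{counter} shows that {\bf(R)} is optimal on the H\"older scale when $\lambda=+\infty$. For all $n\ge2$ and $\alpha<1$ there is an energy, smooth in time and $C^{n-1,\alpha}$ in space, which satisfies every assumption of \cite{SS} except {\bf(F4)}, and for which \eqref{balance} fails. We do not address optimality for finite $\lambda$.

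\smallskip\noindent{\bf Plan of the paper.}
Section~\ref{prel} lists the assumptions. Section~\ref{mm} relates the dissipation of the scheme to the transition costs, and Section~\ref{comp} deals with compactness and stability. The energy balance and the two main theorems are proved in Section~\ref{bal}. Section~\ref{sharp} contains the counterexample.

\section{Preliminaries and assumptions on the energy}\label{prel}

We write $\cL^n$ and $\cH^1$ for the Lebesgue and Hausdorff outer measures. A function is \emph{regulated} if it has one-sided limits everywhere. A \emph{gauge} is a function $\omega(r)=Cr^n$ if $n\ge2$, and a continuous nondecreasing function with $\omega(r)=o(r)$ as $r\to0$ if $n=1$. The following lemma is essentially the measure-theoretic step of \cite{Ba}.

\begin{lem}\label{null}
Let $Y\subset\R^n$ and let $g:Y\to\R^l$ satisfy $|g(y)-g(y')|\le\omega(|y-y'|)$ for a gauge $\omega$. Then $\cH^1(g(Y))=0$.
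\end{lem}

\begin{proof}
We may assume $Y$ bounded and, extending $g$ by continuity, compact. If $n=1$, cover $Y$ by $O(1/r)$ intervals of length $r$ and let $r\to0$.

Let $n\ge2$ and let $N_r$ be the number of closed cubes of the grid $r\mathbb Z^n$ that meet $Y$. Then $r^nN_r\to\cL^n(Y)$ as $r\to0$. Fix an integer $P$, and call such a cube \emph{full} if all its $P^n$ subcubes of side $r/P$ meet $Y$. The number $N_r'$ of those which are not full satisfies
\[
(r/P)^nN'_r\le r^nN_r-(r/P)^nN_{r/P}\to0 .
\]
Two points of $Y$ in a full cube are joined by a chain in $Y$ with at most $P$ steps, each of length at most $2\sqrt n\,r/P$. Hence the diameters of the images of all the cubes add up to at most $CP^{1-n}r^nN_r+Cr^nN_r'$. Let $r\to0$ and then $P\to\infty$.
\end{proof}

\subsection{Assumptions on the energy}

Unless otherwise stated we assume:
\begin{itemize}
\item[\bf(F0)] $F\in C^1([0,T]\times X)$;
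\item[\bf(F1)] the function $x\mapsto\sup_t|F(t,x)|$ has bounded sublevels;
\item[\bf(F2)] $|\partial_tF|\le C_1(F+C_2)$ for some $C_1,C_2>0$.
\end{itemize}
Gronwall's lemma gives
\begin{equation}\label{gron}
0\le F(t,x)+C_2\le e^{C_1|t-s|}(F(s,x)+C_2),
\end{equation}
so $F(t,x)\to+\infty$ as $|x|\to\infty$, uniformly in $t$. Set $\cC(t):=\{x:\nabla_xF(t,x)=0\}$. The further conditions used in \cite{SS} are:
\begin{itemize}
\item[\bf(F3)] every $\cC(t)$ is discrete;
\item[\bf(F4)] for all $t$, $x\in\cC(t)$ and $\eta>0$, one has $F(t,v)-F(t,x)\ge-\eta|\nabla_xF(t,v)|$ for $v$ near $x$;
\item[\bf(F5)] $\nabla_xF$ is Lipschitz in $t$, locally uniformly in $x$.
\end{itemize}
As in \cite{AFKS}, we have written {\bf(F4)} without a quotient, so that it is meaningful without {\bf(F3)}. Our alternative to these three conditions is:
\begin{itemize}
\item[\bf(R)] for $1\le|\beta|\le n-1$, the derivative $\partial_x^\beta F$ exists and is locally Lipschitz on $[0,T]\times X$.
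\end{itemize}
For example, let $G$ be smooth, with $G(r)=e^{-1/r^2}\sin(1/r)$ near $0$ and $G(r)=r^2$ for large $r$. Then $F(t,x)=G(|x|^2-t)$ on $\R^2$ satisfies {\bf(F0)}--{\bf(F2)} and {\bf(R)}. It violates {\bf(F3)} and {\bf(F4)}, and its critical set contains a surface.

For $0<\lambda<+\infty$, the residual stability function of \cite{MS,SS} is
\begin{equation}\label{resid}
\cR_\lambda(t,x):=\max_{v\in X}\Big\{F(t,x)-F(t,v)-\frac\lambda2|v-x|^2\Big\}\ge0 .
\end{equation}
For bounded $x$ the maximizers stay in a bounded set, so $\cR_\lambda(t,x)$ is continuous in $(\lambda,t,x)$. The closed sets of \emph{stable states} are
\[
\cZ_\lambda(t):=\{x:\cR_\lambda(t,x)=0\}\subset\cC(t),\qquad \cZ_\infty(t):=\cC(t).
\]

\section{The minimizing movement scheme}\label{mm}

Fix $u^0\in X$ and $(\eps_j,\tau_j)\to0$ with $\lambda_j:=\eps_j/\tau_j\to\lambda\in(0,+\infty]$. Let $(u_j^k)_k$ be any solution of \eqref{scheme} with these parameters; one exists by coercivity. Put
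\[
t_j^k:=k\tau_j,\qquad k_j(t):=\min\{\lceil t/\tau_j\rceil,\lfloor T/\tau_j\rfloor\},\qquad u_j(t):=u_j^{k_j(t)} .
\]
Minimality gives
\begin{gather}
\lambda_j(u_j^k-u_j^{k-1})=-\nabla_xF(t_j^k,u_j^k),\label{EL}\\
D_j^k:=F(t_j^k,u_j^{k-1})-F(t_j^k,u_j^k)=\cR_{\lambda_j}(t_j^k,u_j^{k-1})+\frac{\lambda_j}2|u_j^k-u_j^{k-1}|^2 .\label{D}
\end{gather}
Since $D^k_j\ge0$, \eqref{gron} yields $F(t^k_j,u^k_j)+C_2\le e^{C_1T}(F(0,u^0)+C_2)$. Thus all the $u_j^k$ lie in a fixed ball. Define
\[
d_j(t):=\sum_{1\le k\le k_j(t)}D_j^k,\qquad p_j(t):=\partial_tF\big(t,u_j^{k_j(t)-1}\big)\quad(t>0).
\]
The $p_j$ are uniformly bounded, and a telescopic sum gives, uniformly in $t$,
\begin{equation}\label{disc}
F(t,u_j(t))+d_j(t)=F(0,u^0)+\int_0^tp_j(r)\,dr+O(\tau_j).
\end{equation}
So the nondecreasing functions $d_j$ are uniformly bounded. In particular, by \eqref{D},
\begin{equation}\label{small}
\max_k|u_j^k-u_j^{k-1}|\to0\qquad\text{if }\lambda=+\infty .
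\end{equation}

\begin{defn}
For $\delta\ge0$ set
\[
c^\infty_\delta(t,x,x'):=\inf\int_0^1\big(|\nabla_xF(t,\vartheta(s))|-\delta\big)^+|\dot\vartheta(s)|\,ds,
\]
where $\vartheta$ ranges over the absolutely continuous curves from $x$ to $x'$. For $\lambda<+\infty$ set
\[
c^\lambda_\delta(t,x,x'):=\inf\sum_{i=1}^N\Big[\big(\cR_\lambda(t,w^{i-1})-\delta\big)^++\frac\lambda2|w^i-w^{i-1}|^2\Big],
\]
where the infimum is over all $N\ge1$ and all chains with $w^0=x$, $w^N=x'$. The \emph{cost} and the \emph{relaxed cost} are
\[
c^\lambda:=c_0^\lambda,\qquad \bar c^\lambda:=\lim_{\delta\downarrow0}c_\delta^\lambda\le c^\lambda .
\]
\end{defn}

All these functions satisfy the triangle inequality. The cost $c^\infty$ is that of \cite{AR,SS}. For finite $\lambda$ and $x'\in\cZ_\lambda(t)$, the value $c^\lambda(t,x,x')$ is the discrete cost of \cite{SS}. The truncation makes the comparison with the scheme immediate.

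\begin{lem}\label{lower}
Suppose that, along a subsequence, $s_j\le t_j$ both tend to $t$, $u_j(s_j)\to x$ and $u_j(t_j)\to x'\in\cZ_\lambda(t)$. Then
\[
\bar c^\lambda(t,x,x')\le F(t,x)-F(t,x').
\]
\end{lem}

\begin{proof}
Consider the indices $k_j(s_j)<k\le k_j(t_j)$. By \eqref{disc}, the sum of the corresponding $D_j^k$ tends to $F(t,x)-F(t,x')$. Fix $\delta>0$.

Let $\lambda=+\infty$. By \eqref{small}, for large $j$ the values of $\nabla_xF(t,\cdot)$ and $\nabla_xF(t_j^k,\cdot)$ on the segment $[u_j^{k-1},u_j^k]$ all lie within $\delta/2$ of $\nabla_xF(t_j^k,u_j^k)$. By the mean value theorem, \eqref{EL} and $D_j^k\ge0$,
\[
D_j^k\ge\big(|\nabla_xF(t,w)|-\delta\big)^+|u_j^k-u_j^{k-1}|\qquad\text{for all }w\in[u_j^{k-1},u_j^k].
\]
Test $c_\delta^\infty$ with the polygon through the $u_j^k$, joined to $x$ and $x'$ by segments of vanishing length.

Let $\lambda<+\infty$. By the continuity of $\cR$ and \eqref{D}, for large $j$,
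\[
\big(\cR_\lambda(t,u_j^{k-1})-\delta\big)^++\frac\lambda2|u_j^k-u_j^{k-1}|^2\le\max\{1,\lambda/\lambda_j\}D_j^k .
\]
Test $c^\lambda_\delta$ with the discrete trajectory from $u_j(s_j)$ to $u_j(t_j)$, after appending $x'$ and replacing the first point by $x$. These changes cost $o(1)$, because $\cR_\lambda(t,x')=0$.

In both cases $c_\delta^\lambda(t,x,x')\le F(t,x)-F(t,x')$, and we let $\delta\to0$.
\end{proof}

Borrowing a term from weak KAM theory, we call $\phi:X\to\R$ \emph{dominated} at time $t$ if it is continuous, tends to $+\infty$ at infinity, and satisfies $\phi(x)-\phi(x')\le c^\lambda(t,x,x')$ for all $x,x'$.

The function $F(t,\cdot)$ is dominated, by the chain rule or by \eqref{resid}. So is $\phi=c^\lambda(t,\cdot,x')$ for each $x'$. Indeed, the required inequality is the triangle inequality, and $\phi\ge F(t,\cdot)-F(t,x')$. If $\lambda=+\infty$, $\phi$ is locally Lipschitz. If $\lambda<+\infty$, then $\phi-\cR_\lambda(t,\cdot)-\frac\lambda2|\cdot|^2$ is a real-valued infimum of affine functions, hence continuous.

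The two hypotheses in the next lemma are suggested by those used in \cite{ARS} for the flow \eqref{flow}.

\begin{lem}\label{calib}
Fix $t\in[0,T]$ and $x,x'\in X$.
\begin{itemize}
\item[\rm(i)] If $\phi$ is dominated and $\cL^1(\phi(\cZ_\lambda(t)))=0$, then $\phi(x)-\phi(x')\le\bar c^\lambda(t,x,x')$.
\item[\rm(ii)] If $\cZ_\lambda(t)$ is totally disconnected and $x\ne x'$, then $\bar c^\lambda(t,x,x')>0$.
\end{itemize}
\end{lem}

\begin{proof}
For finite $\lambda$ write $\ell(w,w'):=\cR_\lambda(t,w)+\frac\lambda2|w-w'|^2$. If $\ell(w_i,w_i')\to0$ and one of the two sequences is bounded, then both converge, along a subsequence, to the same point of $\cZ_\lambda(t)$.

(i) We may assume $\phi(x')<\phi(x)$. By inner regularity it suffices to prove $\cL^1(H)\le\bar c^\lambda(t,x,x')$ for every nonempty compact set $H\subset(\phi(x'),\phi(x))\setminus\phi(\cZ_\lambda(t))$.

If $\lambda=+\infty$, then $|\nabla_xF(t,\cdot)|\ge\kappa>0$ on the compact set $\phi^{-1}(H)$. Along an admissible curve, $\phi\circ\vartheta$ is absolutely continuous and $|(\phi\circ\vartheta)'|\le|\nabla_xF(t,\vartheta)||\dot\vartheta|$. So for $\delta<\kappa$,
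\[
\cL^1(H)\le\int_{\{\phi\circ\vartheta\in H\}}|(\phi\circ\vartheta)'|\le\frac\kappa{\kappa-\delta}\int_0^1\big(|\nabla_xF(t,\vartheta)|-\delta\big)^+|\dot\vartheta| .
\]
If $\lambda<+\infty$, the opening observation shows that $\ell(w,w')\ge\kappa>0$ for all pairs such that $\phi(w')\le h\le\phi(w)$ for some $h\in H$. In an admissible chain, the intervals $[\phi(w'),\phi(w)]$ belonging to steps of this kind cover $H$. Each has length at most $\ell(w,w')\le\frac{\kappa}{\kappa-\delta}(\ell(w,w')-\delta)$.

In both cases $\cL^1(H)\le\frac\kappa{\kappa-\delta}c_\delta^\lambda(t,x,x')$, and we let $\delta\to0$.

(ii) A compact totally disconnected set has a basis of relatively open and closed subsets. Hence $x$ has a bounded open neighbourhood $U$ with $x'\notin U$ and $\partial U\cap\cZ_\lambda(t)=\emptyset$. If $\lambda=+\infty$, choose $0<\kappa<\operatorname{dist}(x,\partial U)$ such that $|\nabla_xF(t,\cdot)|\ge\kappa$ within distance $\kappa$ of $\partial U$. Then $c_\delta^\infty(t,x,x')\ge\kappa(\kappa-\delta)$. If $\lambda<+\infty$, then $\ell\ge\kappa>0$ on $U\times(X\setminus U)$, so $c_\delta^\lambda(t,x,x')\ge\kappa-\delta$.
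\end{proof}

\section{Compactness and stability}\label{comp}

Pass to a subsequence such that $d_j\to d$ pointwise (Helly's theorem) and $p_j\rightharpoonup p$ weakly$^*$ in $L^\infty(0,T)$. By \eqref{disc},
\begin{equation}\label{e}
F(t,u_j(t))\to e(t):=F(0,u^0)+\int_0^tp(r)\,dr-d(t)\qquad\text{for all }t\in[0,T].
\end{equation}
Let $J$ be the countable set of discontinuities of $d$ in $[0,T)$. Let $E$ be the set of times at which $\cZ_\lambda(t)$ is not totally disconnected. Choose a countable dense set $Q\subset[0,T]$ containing $J\cup\{0,T\}$, and containing $E$ if $E$ is countable. After a further extraction, $u_j(t)$ converges for every $t\in Q$. This subsequence is fixed until the end of Section~\ref{bal}.

\begin{defn}\label{limev}
A \emph{limit evolution} is any function $u:[0,T]\to X$ such that $u(t)$ is a cluster point of $(u_j(t))_j$ for each $t$. We denote by $U_-(t)$ and $U_+(t)$ the sets of cluster points of $u(s)$ as $s\to t$ with $s<t$ and $s>t$, respectively. We put $U_-(0):=\{u^0\}$ and $e_-(0):=e(0)$.
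\end{defn}

Limit evolutions exist because the $u_j$ are bounded. By \eqref{e}, $F(t,u(t))=e(t)$, and $F(t,\cdot)$ equals the one-sided limit $e_\pm(t)$ on $U_\pm(t)$.

\begin{lem}\label{stab}
Suppose that, along a subsequence, $s_j<t_j$ both tend to $t$ and
\[
(t_j-s_j)/\eps_j\to\infty,\qquad d_j(t_j)-d_j(s_j)\to0,\qquad u_j(s_j)\to x .
\]
Then $x\in\cZ_\lambda(t)$.
\end{lem}

\begin{proof}
The number of steps $N_j:=k_j(t_j)-k_j(s_j)$ is at least $(t_j-s_j)/\tau_j-2$, so $N_j/\lambda_j\to\infty$. If $\lambda<+\infty$, \eqref{D} for the first of these steps gives $\cR_\lambda(t,x)=0$.

Let $\lambda=+\infty$, and suppose that $|\nabla_xF(s,v)|\ge a>0$ for $s$ near $t$ and $|v-x|\le2r$. By \eqref{EL} and \eqref{D}, each of the $N_j$ steps which ends in this ball satisfies
\[
D_j^k\ge\max\Big\{\frac{a^2}{2\lambda_j},\ \frac a2|u_j^k-u_j^{k-1}|\Big\}.
\]
If all of them end there, then $d_j(t_j)-d_j(s_j)\ge a^2N_j/(2\lambda_j)$. Otherwise, by \eqref{small}, the steps before the first exit have total length at least $r$ for large $j$, so $d_j(t_j)-d_j(s_j)\ge ar/2$. Both alternatives contradict the hypothesis.
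\end{proof}

\begin{thm}\label{compact}
Assume {\bf(F0)}--{\bf(F2)}. Every limit evolution $u$ has the following properties.
\begin{itemize}
\item[\rm(i)] $u(t)\in\cZ_\lambda(t)$ for $t\in[0,T)\setminus J$. Moreover $U_+(t)\subset\cZ_\lambda(t)$ for $t<T$, and $U_-(t)\subset\cZ_\lambda(t)$ for $t>0$.
\item[\rm(ii)] $\bar c^\lambda(t,x_-,x_+)\le e_-(t)-e_+(t)$ for all $t<T$ and $x_\pm\in U_\pm(t)$.
\item[\rm(iii)] If $E$ is countable, then $u_j(t)\to u(t)$ for all $t$. If $E=\emptyset$, then $u$ is regulated and $J$ is its jump set in $[0,T)$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $s_l\le t_l$ and that, for each $l$, at least one of these times lies in $Q$. Then there are arbitrarily large indices $j_l$ such that $u_{j_l}$ and $d_{j_l}$ are within $1/l$ of $u$ and $d$ at both times. We apply Lemmas~\ref{lower} and~\ref{stab} along subsequences obtained in this way.

(i) Each point in question is the limit of $u(s_l)$, where either $s_l\equiv t\notin J$ or $s_l\to t$ strictly monotonically. Choose $t_l\in Q$ with $t_l>s_l$ and $t_l\to t$, and with $t_l<t$ if $s_l<t$. Then $d(t_l)-d(s_l)\to0$. Lemma~\ref{stab} applies if $j_l$ is so large that $\eps_{j_l}\le(t_l-s_l)/l$.

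(ii) Fix points $y_\pm\in U_\pm(t)$ which are limits of $u$ along sequences in $Q$; for $t=0$ take $y_-=u^0$ and the constant sequence $0$. Passing to subsequences, we can make these sequences approach $t$ faster than those defining $x_\pm$. Lemma~\ref{lower} and (i) then give
\begin{equation}\label{zero}
\bar c^\lambda(t,x_-,y_-)=0\quad(t>0),\qquad \bar c^\lambda(t,y_+,x_+)=0\quad(t<T),
\end{equation}
as well as $\bar c^\lambda(t,y_-,y_+)\le e_-(t)-e_+(t)$. Now use the triangle inequality.

(iii) Let $E$ be countable and $t\notin Q$. Lemma~\ref{lower} gives $\bar c^\lambda(t,u(t),y_+)\le e(t)-e_+(t)=0$, so $u(t)=y_+$ by Lemma~\ref{calib}(ii). The point $y_+$ was chosen using only the values on $Q$, while $u(t)$ is an arbitrary cluster point. Hence $u_j(t)$ converges.

If $E=\emptyset$, \eqref{zero} and Lemma~\ref{calib}(ii) show that the sets $U_\pm(t)$ are singletons. By (ii) they coincide when $t\notin J$. They differ when $t\in J$, since then $e_-(t)\ne e_+(t)$.
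\end{proof}

\section{Energy balance}\label{bal}

\subsection{General results}

For $\Omega\subset\R\times\R^n$ open and $q\ge0$, let $\cA^q(\Omega)$ be the class of functions $f$ whose derivatives $\partial_x^\beta f$, $0\le|\beta|\le q$, exist and are locally Lipschitz in $(t,x)$. A \emph{chart} is a bi-Lipschitz embedding
\[
\Phi:I\times K\to\Omega,\qquad \Phi(t,y)=(t,\varphi(t,y)),
\]
where $I$ is a compact interval and $K$ is a compact box in some $\R^m$, $m\ge0$.

The next lemma adapts the decomposition of Morse \cite{Mo}. We differentiate only in space, so that all charts preserve time.

\begin{lem}\label{morse}
Let $q\ge0$ and $A\subset\Omega$. Then $A$ is a countable union of sets $A_i$, each contained in the image of a chart $\Phi_i:I_i\times K_i\to\Omega$, with the following property. For every $i$ and every $f\in\cA^q(\Omega)$ vanishing on $A$ there is $C$ such that
\[
|f(\Phi_i(t,y'))|\le C|y'-y|^{q+1}\qquad\text{whenever }\Phi_i(t,y)\in A_i,\ y'\in K_i .
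\]
\end{lem}

\begin{proof}
We use induction on $n+q$, allowing $n=0$. If $n=0$ or $q=0$, cover $\Omega$ by countably many compact boxes and use identity charts. Let $n,q\ge1$. Let $A'$ be the set of $z\in A$ such that $\nabla_xf(z)=0$ for every $f\in\cA^q(\Omega)$ vanishing on $A$.

Decompose $A'$ by the statement for $(n,q-1)$. If $f\in\cA^q(\Omega)$ vanishes on $A$, its first space derivatives belong to $\cA^{q-1}(\Omega)$ and vanish on $A'$. Hence $|\nabla_xf(\Phi_i(t,y''))|\le C|y''-y|^q$ for $y''\in[y,y']$. Integration along the Lipschitz curve $\Phi_i(t,[y,y'])$ gives the required bound.

If $z\in A\setminus A'$, some $f_0\in\cA^q(\Omega)$ vanishes on $A$ and has, say, $\partial_{x_n}f_0(z)\ne0$. In a neighbourhood of $z$, the zero set of $f_0$ is the image of a map $\Psi(t,\xi)=(t,\xi,\psi(t,\xi))$ on an open set $\Omega'\subset\R\times\R^{n-1}$, where $\psi$ is Lipschitz. By the implicit function theorem at fixed $t$, $\psi$ is $C^q$ in $\xi$. Its $\xi$-derivatives of orders $1,\dots,q$ are polynomials in $1/(\partial_{x_n}f_0\circ\Psi)$ and in the functions $\partial_x^\beta f_0\circ\Psi$, $|\beta|\le q$. Therefore $\psi\in\cA^q(\Omega')$, and $f\circ\Psi\in\cA^q(\Omega')$ for every $f\in\cA^q(\Omega)$. Apply the statement for $(n-1,q)$ to $\Psi^{-1}(A)$ and compose the resulting charts with $\Psi$. Countably many such neighbourhoods cover $A\setminus A'$.
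\end{proof}

Assume {\bf(R)} and $n\ge2$. Take $\Omega=(0,T)\times X$, $A=\{\nabla_xF=0\}$ and $q=n-2$, and apply the lemma to the components of $\nabla_xF$. For $\Phi_i(t,y)\in A_i$ and $y'\in K_i$, the curve $\vartheta(s)=\varphi_i(t,y+s(y'-y))$ then satisfies
\begin{equation}\label{path}
\int_0^1|\nabla_xF(t,\vartheta)||\dot\vartheta|\,ds\le C_i|y'-y|^n .
\end{equation}

\begin{defn}
A set $A\subset(0,T)\times X$ is \emph{flat} if there is a gauge $\omega$ such that, for every $z=(t,x)\in A$ and $\eta>0$,
\begin{equation}\label{flat}
F(z')-F(z)\ge\partial_tF(z)(t'-t)-\eta|t'-t|-\omega(|x'-x|)
\end{equation}
for all $z'=(t',x')\in A$ sufficiently close to $z$.
\end{defn}

\begin{prop}\label{cover}
The set $\{(t,x):0<t<T,\ x\in\cZ_\lambda(t)\}$ is a countable union of flat sets in each of the following cases:
\begin{center}
{\rm(a)} {\bf(R)} holds;\qquad {\rm(b)} {\bf(F4)} and {\bf(F5)} hold;\qquad {\rm(c)} $\lambda<+\infty$ and $n\le2$.
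\end{center}
\end{prop}

\begin{proof}
By {\bf(F0)}, $F(t',x')-F(t,x')=\partial_tF(z)(t'-t)+o(|t'-t|)$ as $z'\to z$. So \eqref{flat} follows from a suitable lower bound for $F(t,x')-F(t,x)$.

In case (b), since $\nabla_xF(t',x')=0$, such a bound is $-\eta|\nabla_xF(t,x')|\ge-C\eta|t'-t|$. In case (c) it is $-\frac\lambda2|x'-x|^2$, by stability. In case (a) with $n=1$, it is $-\omega(|x'-x|)$ on bounded sets, by the uniform continuity of $\nabla_xF$.

In case (a) with $n\ge2$ we show that the sets $A_i$ in \eqref{path} are flat. Let $z=\Phi_i(t,y)$ and $z'=\Phi_i(t',y')$ belong to $A_i$, and put $z'':=\Phi_i(t,y')$. By \eqref{path} and the bi-Lipschitz property,
\[
|F(z'')-F(z)|\le C|y'-y|^n\le C|x'-x|^n+C|t'-t|^n .
\]
Moreover $|z'-z''|\le C|t'-t|$. Since $F\in C^1$ and $\nabla_xF(z)=0$, it follows that
\[
F(z')-F(z'')=\partial_tF(z)(t'-t)+o(|t'-t|)\qquad\text{as }z'\to z .
\]
Adding the two relations gives \eqref{flat}.
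\end{proof}

\begin{thm}\label{sard}
Let $\Sigma$ be a countable union of flat sets and let $e:(0,T)\to\R$ be any function. Let $S$ be the set of times $t$ at which $e'(t)$ exists in $[-\infty,+\infty]$ and there is $x$ with
\[
(t,x)\in\Sigma,\qquad F(t,x)=e(t),\qquad \partial_tF(t,x)\ne e'(t).
\]
Then $\cH^1(\{(t,e(t)):t\in S\})=0$.
\end{thm}

\begin{proof}
We may assume that $\Sigma$ is flat, with gauge $\omega$. For each $t\in S$ choose a point $z(t)=(t,x(t))$ as in the statement. Flatness is invariant under time reversal, so it suffices to treat the times with $e'(t)<\partial_tF(z(t))$.

For such a time choose rational numbers $q$ and $\eta,\rho>0$ such that
\[
q+\eta<\partial_tF(z(t)),\qquad \frac{e(t')-e(t)}{t'-t}\le q-\eta\quad\text{for }0<|t'-t|<\rho,
\]
and such that \eqref{flat} holds at $z(t)$ whenever $|z'-z(t)|<\rho$. These times form a countable union of sets $S'$, on each of which $(q,\eta,\rho)$ is constant and $\operatorname{diam}z(S')<\rho$. For $s<t$ in $S'$, the conditions at $s$ give
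\[
q(t-s)-\omega(|x(t)-x(s)|)\le e(t)-e(s)\le(q-\eta)(t-s).
\]
Consequently
\[
|t-s|\le\frac1\eta\,\omega(|x(t)-x(s)|),\qquad |e(t)-e(s)|\le\Big(1+\frac{|q|}\eta\Big)\omega(|x(t)-x(s)|).
\]
Thus $x(\cdot)$ is injective on $S'$, and Lemma~\ref{null} applies to the map $x(t)\mapsto(t,e(t))$ on $x(S')$.
\end{proof}

\begin{cor}\label{sbv}
Let $\Sigma$ be as in Theorem~\ref{sard}, and let $e=L-d$ with $L$ Lipschitz and $d$ nondecreasing. Suppose that for all but countably many $t$ there is $x$ with $(t,x)\in\Sigma$ and $F(t,x)=e(t)$. Then the measure $Dd$ has no Cantor part. Moreover, for a.e.\ $t$, every such $x$ satisfies $\partial_tF(t,x)=e'(t)$.
\end{cor}

\begin{proof}
The sets $S$ and $d(S)$ are Lipschitz images of the graph of $e$ over $S$, so both are null. Since $e$ is differentiable a.e., the second assertion follows.

By de la Vall\'ee Poussin's theorem \cite[Ch.~IV, \S9]{Sa}, the Cantor part of $Dd$ is concentrated on the Borel set $S_\infty$ of continuity points of $d$ at which $d'=+\infty$. There $e'=-\infty$, so $S_\infty\setminus S$ is countable. Hence $Dd(S_\infty)=\cL^1(d(S_\infty))=0$.
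\end{proof}

We now return to the scheme. We say that a limit evolution \emph{satisfies the energy balance with cost $c$} if, for every choice of points $u_\pm(r)\in U_\pm(r)$,
\begin{equation}\label{jump}
c(r,u_-(r),u_+(r))=F(r,u_-(r))-F(r,u_+(r))\qquad\text{for all }r\in[0,T),
\end{equation}
and \eqref{balance} holds for all $0\le s\le t<T$. For a regulated $u$ the points $u_\pm(r)$ are its one-sided limits.

\begin{thm}\label{general}
Assume {\bf(F0)}--{\bf(F2)} and one of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of Proposition~\ref{cover}. Let $u$ be a limit evolution. Then $\partial_tF(t,u_j(t))\to\partial_tF(t,u(t))$ for a.e.\ $t$, and $u$ satisfies the energy balance with cost $\bar c^\lambda$. It also satisfies it with cost $c^\lambda$ if
\begin{equation}\label{N}
\cL^1(\phi(\cZ_\lambda(t)))=0\quad\text{for every $t$ and every $\phi$ dominated at time $t$.}
\end{equation}
\end{thm}

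\begin{proof}
For $t\in(0,T)\setminus J$, every cluster point $x$ of $(u_j(t))_j$ lies in $\cZ_\lambda(t)$ and has $F(t,x)=e(t)$. So Corollary~\ref{sbv} applies to the function $e$ in \eqref{e}. It shows that $Dd$ has no Cantor part, and that
\[
\partial_tF(t,u_j(t))\to e'(t)=\partial_tF(t,u(t))\qquad\text{for a.e. }t .
\]
In particular the last function is measurable.

For $s<t$ and large $j$ we have $D_j^{k_j(t)}\le d_j(t)-d_j(s)$. Hence $D_j^{k_j(t)}\to0$ for $t\in(0,T)\setminus J$, and \eqref{D} gives $|u_j^{k_j(t)}-u_j^{k_j(t)-1}|\to0$. Thus $p_j\to e'$ a.e. It follows that $p=e'$ and $d'=0$ a.e., so $Dd$ is purely atomic. Now \eqref{e} reads
\begin{equation}\label{atomic}
e_+(t)+\sum_{r\in J\cap[s,t]}\big(e_-(r)-e_+(r)\big)=e_-(s)+\int_s^t\partial_tF(r,u(r))\,dr .
\end{equation}

It remains to prove \eqref{jump}. Fix $r$. The autonomous energy $F(r,\cdot)$ inherits condition (a), (b) or (c). Theorem~\ref{sard}, applied to it and to the functions $t\mapsto t+\mathrm{const}$, shows that $F(r,\cZ_\lambda(r))$ is null. Lemma~\ref{calib}(i) with $\phi=F(r,\cdot)$ and Theorem~\ref{compact}(ii) then give \eqref{jump} for $\bar c^\lambda$.

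Under \eqref{N}, apply Lemma~\ref{calib}(i) to $\phi=c^\lambda(r,\cdot,u_+(r))$. This function vanishes at the stable state $u_+(r)$. We obtain $c^\lambda\le\bar c^\lambda$, and hence equality, at $(r,u_-(r),u_+(r))$.
\end{proof}

\begin{oss}
The states $u^0$ and $u(T)$ need not be stable. With $U_+(T):=\{u(T)\}$, the same proof gives the balance up to $t=T$ if $\lambda=+\infty$ or $u(T)\in\cZ_\lambda(T)$. Indeed, stability of the end point of a transition was used only for finite $\lambda$.
\end{oss}

Proposition~\ref{cover}(a) and Theorem~\ref{sard} are local and use only {\bf(F0)} and {\bf(R)}. They therefore extend to infinite dimensions by the reduction used in the Sard--Smale theorem \cite{Sm}.

\begin{cor}\label{hilbert}
Let $V$ be a separable Hilbert space and $F:(0,T)\times V\to\R$. Assume that $D_x^kF$ exists and is $C^1$ in $(t,x)$ for every $k\ge0$, and that $D_x^2F$ is Fredholm at each point of $\Sigma:=\{D_xF=0\}$. Let $u:(0,T)\to V$ be such that $\partial_tF(\cdot,u(\cdot))\in L^\infty(0,T)$, and let $\mu$ be a finite nonnegative measure. Suppose that, for all $s\le t$ outside a countable set, $(t,u(t))\in\Sigma$ and
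\[
F(t,u(t))+\mu([s,t])=F(s,u(s))+\int_s^t\partial_tF(r,u(r))\,dr .
\]
Then $\mu$ is purely atomic.
\end{cor}

\begin{proof}
Let $(t_0,x_0)\in\Sigma$ and $V_0:=\ker D^2_xF(t_0,x_0)$. Then $\dim V_0<\infty$, and the Hessian is invertible on $V_0^\perp$. Near $(t_0,x_0)$, the condition $\nabla_xF(t,x_0+y+v)\in V_0$, with $y\in V_0$ and $v\in V_0^\perp$, is therefore equivalent to $v=h(t,y)$. The function $h$ and all its $y$-derivatives are $C^1$.

The reduced energy $f(t,y):=F(t,x_0+y+h(t,y))$ thus satisfies {\bf(F0)} and {\bf(R)} locally; if $V_0=\{0\}$, add a dummy variable. Nearby points of $\Sigma$ correspond to critical points of $f$, and $\partial_tf=\partial_tF$ at them. Countably many such neighbourhoods cover $\Sigma$. Hence the conclusions of Theorem~\ref{sard} and Corollary~\ref{sbv} hold for $\Sigma$. Applied with $d(t)=\mu((0,t])$, they show that $\mu$ has no Cantor part and that $d'=0$ a.e.
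\end{proof}

The identity in Corollary~\ref{hilbert} is the one satisfied by the Dissipative Viscosity solutions of \cite{ARS}. The corollary applies, for instance, to
\[
F(t,v)=\int_\Omega\Big(\frac12|\nabla v|^2+\frac14(|v|^2-1)^2-\ell(t)\cdot v\Big)dx\qquad\text{on }V=H_0^1(\Omega;\R^m),
\]
for every bounded open $\Omega\subset\R^3$ and \emph{every} load $\ell\in C^1([0,T];L^2)$. This energy is a continuous polynomial in $v$, and its Hessian is a compact perturbation of the identity.

\subsection{The regime $\eps_j/\tau_j\to+\infty$}

Condition \eqref{N} is trivial when the stable sets are countable. In the present regime it also follows from {\bf(R)}. The argument is close to the use of Morse's lemma by Fathi, Figalli and Rifford \cite{FFR} to bound the size of the Mather quotient.

\begin{prop}\label{Ninf}
If $\lambda=+\infty$ and {\bf(R)} holds, then \eqref{N} holds.
\end{prop}

\begin{proof}
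Fix $t$. The set $\cC(t)$ is a countable union of sets on each of which $c^\infty(t,x,x')\le\omega(|x-x'|)$ for some gauge $\omega$. For $n=1$ this is seen by testing with segments. For $n\ge2$ it is \eqref{path} for the autonomous energy $F(t,\cdot)$. Apply Lemma~\ref{null} to $\phi$ on each of these sets.
\end{proof}

We can now state the first main result.

\begin{thm}\label{main1}
Assume {\bf(F0)}--{\bf(F2)} and {\bf(R)}. Let $u_j$ be the piecewise constant interpolants of solutions of \eqref{scheme}, with $(\eps_j,\tau_j)\to0$ and $\eps_j/\tau_j\to+\infty$. Then there are a subsequence and a countable set $J\subset[0,T)$ such that every limit evolution $u$, in the sense of Definition~\ref{limev}, has the following properties.
\begin{itemize}
\item[\rm(i)] {\rm(Convergence)} $F(t,u_j(t))\to F(t,u(t))$ for all $t$, and $\partial_tF(t,u_j(t))\to\partial_tF(t,u(t))$ for a.e.\ $t$. If $\cC(t)$ is totally disconnected for all but countably many $t$, then $u_j\to u$ pointwise. If it is so for all $t$, then $u$ is regulated and $J$ is its jump set in $[0,T)$.
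\item[\rm(ii)] {\rm(Stability)} $\nabla_xF(t,\cdot)$ vanishes at $u(t)$ for $t\in[0,T)\setminus J$, on $U_+(t)$ for $t<T$, and on $U_-(t)$ for $t>0$.
\item[\rm(iii)] {\rm(Energy balance)} $u$ satisfies \eqref{balance} and \eqref{jump} with cost $c^\infty$.
\end{itemize}
If {\bf(R)} is replaced by {\bf(F4)}--{\bf(F5)}, the same holds with cost $\bar c^\infty$, and also with cost $c^\infty$ when every $\cC(t)$ is countable.
\end{thm}

\begin{proof}
Use \eqref{e}, Theorems~\ref{compact} and~\ref{general}, and Proposition~\ref{Ninf}.
\end{proof}

\begin{oss}
For $n\ge2$, {\bf(R)} makes $\nabla_xF$ locally Lipschitz. For fixed $\eps$ the scheme then converges uniformly to the solution of \eqref{flow}. Choosing $\tau_j$ small enough, we see that (i)--(iii) also hold for the solutions of \eqref{flow} along any sequence $\eps_j\to0$, up to a subsequence.
\end{oss}

\subsection{The regime $\eps_j/\tau_j\to\lambda\in(0,+\infty)$}

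The function $\cR_\lambda$ need not be differentiable even when $F$ is smooth, so Lemma~\ref{morse} does not control the discrete cost. We use instead polynomial approximation, following Yomdin's approach to Sard's theorem \cite{Yo}. We need two facts. Call a set \emph{basic of complexity at most $\beta$} if it is defined by a system of polynomial equations and strict inequalities whose degrees add up to at most $\beta$.
\begin{itemize}
\item[(A)] \emph{Effective quantifier elimination} \cite[Ch.~14]{BPR}. Consider a subset of $\R^n$ defined by a first order formula with a fixed number of variables and of real polynomials, all of degree at most $m$, where $m\ge2$. It is a union of at most $m^a$ basic sets of complexity at most $m^a$, where $a$ depends only on those two fixed numbers.
\item[(B)] \emph{The Yomdin--Gromov lemma with polynomial bounds} \cite[Theorem~1]{BN}. A basic set $Y\subset[0,1]^n$ of dimension $\mu$ and complexity at most $\beta$ is covered by the images of $C^1$ maps $(0,1)^\mu\to Y$ with first partial derivatives bounded by $1$. Their number is bounded by a polynomial in $\beta$ which depends only on $n$.
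\end{itemize}

\begin{prop}\label{Nfin}
Let $\lambda<+\infty$. If $n\le2$, or if $F(t,\cdot)\in C^\infty(X)$ for every $t$, then \eqref{N} holds.
\end{prop}

\begin{proof}
Let $\phi$ be dominated at time $t$. For $x,x'\in\cZ_\lambda(t)$, the chain with one step gives $|\phi(x)-\phi(x')|\le\frac\lambda2|x-x'|^2$. If $n\le2$, we conclude by Lemma~\ref{null}.

Let $F(t,\cdot)$ be smooth. Fix a compact cube $K$, and a compact cube $K'\supset K$ containing all the maximizers in \eqref{resid} for $x\in K$. By Jackson's approximation theorem there are polynomials $P_m$ of degree at most $m$ and numbers $\delta_m>0$ such that
\[
\sup_{K'}|F(t,\cdot)-P_m|\le\delta_m,\qquad \delta_m=O(m^{-k})\quad\text{for every }k .
\]
Set
\[
Y_m:=\Big\{x\in K:\ P_m(x)-P_m(v)-\frac\lambda2|v-x|^2\le2\delta_m\ \text{ for all }v\in K'\Big\}.
\]
Then $\cZ_\lambda(t)\cap K\subset Y_m$, and $\cR_\lambda(t,\cdot)\le4\delta_m$ on $Y_m$.

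By (A) and (B), $Y_m$ is a union of $O(m^b)$ pieces, such that any two points of a piece are joined by a curve in $Y_m$ of length at most $L$. Here $b$ and $L$ do not depend on $m$. Divide such a curve into $N=\lceil\delta_m^{-1/2}\rceil$ arcs of equal length. The resulting chain has cost at most
\[
4N\delta_m+\frac{\lambda L^2}{2N}\le C\sqrt{\delta_m}.
\]
This bounds the oscillation of $\phi$ on each piece. Hence $\cL^1(\phi(\cZ_\lambda(t)\cap K))\le Cm^b\sqrt{\delta_m}\to0$.
\end{proof}

\begin{thm}\label{main2}
Assume {\bf(F0)}--{\bf(F2)}. If $n\ge3$, assume also either {\bf(R)} or {\bf(F4)}--{\bf(F5)}. Let $u_j$ be the piecewise constant interpolants of solutions of \eqref{scheme}, with $(\eps_j,\tau_j)\to0$ and $\eps_j/\tau_j\to\lambda\in(0,+\infty)$. Then there are a subsequence and a countable set $J\subset[0,T)$ such that every limit evolution $u$ has the following properties.
\begin{itemize}
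\item[\rm(i)] {\rm(Convergence)} Statement {\rm(i)} of Theorem~\ref{main1} holds, with $\cZ_\lambda(t)$ in place of $\cC(t)$.
\item[\rm(ii)] {\rm(Stability)} The inequality
\[
F(t,x)\le F(t,v)+\frac\lambda2|v-x|^2\qquad\text{for all }v\in X
\]
holds for $x=u(t)$ if $t\in[0,T)\setminus J$, for $x\in U_+(t)$ if $t<T$, and for $x\in U_-(t)$ if $t>0$.
\item[\rm(iii)] {\rm(Energy balance)} $u$ satisfies \eqref{balance} and \eqref{jump} with cost $\bar c^\lambda$. It satisfies them with cost $c^\lambda$ if $n\le2$, or every $F(t,\cdot)$ is of class $C^\infty$, or every $\cZ_\lambda(t)$ is countable.
\end{itemize}
\end{thm}

\begin{proof}
Use \eqref{e}, Theorems~\ref{compact} and~\ref{general}, and Proposition~\ref{Nfin}.
\end{proof}

\section{Optimality of the regularity assumption}\label{sharp}

Whitney \cite{Wh} constructed functions which are not constant on an arc of critical points. We need more: the viscous solutions issuing from one initial datum must travel along such an arc, and only one point of the arc may be critical at each time.

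\begin{thm}\label{counter}
Let $n\ge2$, $\alpha\in(0,1)$ and $T=3$. There are an energy $F$, a point $u^0$, and $(\eps_j,\tau_j)\to0$ with $\eps_j/\tau_j\to+\infty$, such that:
\begin{itemize}
\item[\rm(i)] $F\in C^\infty([0,T];C^{n-1,\alpha}_{\rm loc}(X))$ satisfies {\bf(F0)}--{\bf(F3)} and {\bf(F5)}, and each $\cC(t)$ has at most two points;
\item[\rm(ii)] the interpolants $u_j$, and the solutions of \eqref{flow} with $\eps=\eps_j$, converge pointwise to a function $u$ which is continuous on $(0,T]$;
\item[\rm(iii)] $\partial_tF(t,u(t))=0$ for $t>0$, while $F(t,u(t))$ decreases from $1$ to $0$ on $[2,3]$.
\end{itemize}
In particular, \eqref{balance} fails.
\end{thm}

\begin{proof}
Write points as $(s,y)\in\R\times\R^{n-1}$, put $\mathbf e=(1,0)$, and let $B$ be the closed unit ball. We build the energy together with time-dependent coordinates in which it is nonincreasing in $s$. The coordinates come from repeatedly rearranging small balls, a device familiar from quasiconformal mappings \cite{GV}. Fix a smooth $\varsigma:[0,3]\to[-2,1]$ with
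\[
\varsigma=-2\text{ on }[0,1],\qquad \varsigma'>0\text{ on }(1,3],\qquad \varsigma(2)=-1,\qquad\varsigma(3)=1 .
\]

\smallskip\noindent{\bf Step 1: the building block.}
Since $n-1+\alpha<n$, we can choose $\theta<1/4$ and $N$ with
\begin{equation}\label{pack}
N\theta^{\,n-1+\alpha}>1,
\end{equation}
and maps $S_i(x)=b_i+\theta x$, $1\le i\le N$, such that the balls $S_i(B)$ are disjoint and lie in $\{|x|<1/4\}$. Choose also $0<\sigma\le\theta/N$ and maps $L_i(x)=a_i\mathbf e+\sigma x$ such that the balls $L_i(B)$ are disjoint and lie in $\{|x|<1/4\}$.

There is a smooth family of diffeomorphisms $\Psi_r$, $0\le r\le1$, equal to the identity for $|x|\ge1/4$, with
\[
\Psi_0=\mathrm{id},\qquad \Psi_1\circ L_i=S_i\ \text{ on }B .
\]
To obtain it, shrink the balls $L_i(B)$, move their centres to the $b_i$ without collisions (here $n\ge2$ is used), and inflate them. Then extend the velocity field of this motion by cutoff functions and take its flow.

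For a word $w=(i_1,\dots,i_m)$ of length $|w|=m\ge0$, set $S_w=S_{i_1}\circ\dots\circ S_{i_m}$, define $L_w$ likewise, and write $L_w(0)=a_w\mathbf e$. Let $g$ be smooth and nonincreasing, with $g=1$ on $(-\infty,-\frac12]$ and $g=0$ on $[\frac12,\infty)$. Put
\[
g_m(s):=N^{-m}\sum_{|w|=m}g\big((s-a_w)/\sigma^m\big).
\]
The difference $g_{m+1}-g_m$ is supported in $[-\frac12,\frac12]$ and bounded by $N^{-m}$. So $g_m$ converges uniformly to a continuous nonincreasing function $g_\infty$ with $g_\infty(-1)=1$ and $g_\infty(1)=0$.

Let $\chi(y)\in[0,1]$ be smooth, equal to $1$ for $|y|\le\sigma$ and to $0$ for $|y|\ge1/4$. Define
\[
h_r(s,y):=g(s)+r\chi(y)\big(g_1(s)-g(s)\big),\qquad G_r:=h_r\circ\Psi_r^{-1}-h_0 .
\]
Both $h_r-h_0$ and $G_r$ are supported in $\{|s|\le\frac12,\ |y|\le\frac14\}\subset\operatorname{int}B$. Moreover
\begin{equation}\label{self}
\partial_sh_r\le0,\qquad h_1\circ L_i=\mathrm{const}+h_0/N\ \text{ on }B .
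\end{equation}

\smallskip\noindent{\bf Step 2: iteration near a moving point.}
For $|w|=m$ choose a smooth $r_w:[0,3]\to[0,1]$ with $|r_w^{(k)}|\le C_k(m+1)^{2k}$ and
\[
r_w(t)=1\ \text{ if }|\varsigma(t)-a_w|\le\frac6{2m+2},\qquad r_w(t)=0\ \text{ if }|\varsigma(t)-a_w|\ge\frac6{2m+1}.
\]
Call $w$ \emph{reached} at time $t$ if $r_v(t)=1$ for all proper prefixes $v$ of $w$. Since $|a_{wi}-a_w|\le4^{-m-1}\le\frac6{2m+2}-\frac6{2m+3}$, the inequality $r_{wi}(t)>0$ implies $r_w(t)=1$. Hence $r_w(t)=0$ unless $w$ is reached. Set
\[
W^m(t,x):=h_0(x)+\sum_{|w|<m}N^{-|w|}G_{r_w(t)}(S_w^{-1}x).
\]
The terms with $|w|=m$ have disjoint supports. So the $k$-th time derivative of their sum has $C^l$ norm at most $C_{k,l}(m+1)^{2k}(N\theta^l)^{-m}$. By interpolation between $l=n-1$ and $l=n$, and by \eqref{pack}, $W^m$ converges in $C^\infty([0,3];C^{n-1,\alpha}(X))$ to a function $W$.

Define diffeomorphisms by $\Phi_t^0=\mathrm{id}$ and $\Phi_t^{m+1}=\Phi_t^m\circ\Lambda_t^m$. Here $\Lambda_t^m=L_w\circ\Psi_{r_w(t)}\circ L_w^{-1}$ on each $L_w(B)$ with $|w|=m$, and $\Lambda_t^m=\mathrm{id}$ elsewhere. Let $f^m(t,\xi):=W^m(t,\Phi_t^m(\xi))$. We claim that for each reached word of length $m$,
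\begin{equation}\label{ind}
\Phi_t^m\circ L_w=S_w,\qquad f^m(t,L_w\,\cdot)=\mathrm{const}+N^{-m}h_0\qquad\text{on }B .
\end{equation}
This is clear for $m=0$. If it holds for $m$, the definitions give, on $B$ and with the same constant,
\[
\Phi_t^{m+1}\circ L_w=S_w\circ\Psi_{r_w(t)},\qquad f^{m+1}(t,L_w\,\cdot)=\mathrm{const}+N^{-m}h_{r_w(t)} .
\]
Outside the reached balls $L_w(B)$, neither $\Phi^m_t$ nor $f^m$ changes. By \eqref{self} this proves \eqref{ind} for $m+1$. It also proves
\begin{equation}\label{fm}
\partial_sf^m\le0,\qquad f^m(t,\cdot)=h_0+\sum_{|w|<m}N^{-|w|}(h_{r_w(t)}-h_0)\circ L_w^{-1}.
\end{equation}

Both $\Phi_t^m$ and $\Phi_t^{m+1}$ map each reached ball $L_w(B)$, $|w|=m$, onto $S_w(B)$. So they differ by at most $2\theta^m$, and their inverses by at most $2\sigma^m$. They therefore converge to homeomorphisms $\Phi_t$, equal to the identity for $|x|\ge1/4$, which are jointly continuous together with their inverses. Put $f(t,\xi):=W(t,\Phi_t(\xi))$ and
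\[
\Delta:=\{(t,\varsigma(t),0):t\in[0,3]\},\qquad \gamma(t):=\Phi_t(\varsigma(t),0).
\]
The $m$-th modification takes place within distance $\frac6{2m+1}+\sigma^m$ of $(\varsigma(t),0)$. Off $\Delta$, the sequences $\Phi^m$ and $f^m$ are thus locally eventually constant. There $(t,\xi)\mapsto(t,\Phi_t(\xi))$ is a smooth diffeomorphism, $f$ is smooth, and $\partial_sf\le0$.

For a function $v(t,\xi)$ write $\hat v(t,x):=v(t,\Phi_t^{-1}(x))$. If $v$ is smooth and vanishes near $\Delta$, then $\hat v$ is smooth. The same is true if $v$ is smooth and vanishes for $t\ge2$: since $|a_w|\le1/4$, we have $\Phi_t=\Phi_t^4$ for $t$ in a neighbourhood of $[0,2]$.

\smallskip\noindent{\bf Step 3: invariant curves.}
Fix a unit vector $\nu\in\R^{n-1}$ and put $y_j:=\frac12\sigma^j\nu$ for $j\ge1$. Let $\Phi_*^j$ be the map $\Phi_t^j$ obtained when all the $r_w$ are replaced by $1$. We claim that
\begin{equation}\label{lane}
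\Phi_t(s,y)=\Phi_*^j(s,y),\quad f(t,s,y)=g_j(s)\qquad\text{if }|s-\varsigma(t)|<2\theta^j,\ \ \tfrac14\sigma^j<|y|<\sigma^j .
\end{equation}
Words of length at least $j$ act only where $|y|\le\sigma^j/4$. If $|w|=m<j$ and $(s,y)\in L_w(B)$, then $|\varsigma(t)-a_w|\le2\theta^j+\sigma^m\le\frac6{2m+2}$, so $r_w(t)=1$. Each $\Lambda_t^m$ preserves all the balls $L_w(B)$ with $|w|\le m$, so the first identity follows. The second follows from \eqref{fm}, where the sum telescopes because $\chi(y/\sigma^m)=1$ for $m<j$.

Set $\gamma_j(s):=\Phi_*^j(s,y_j)$. If $g_j'(s)\ne0$, then $(s,y_j)$ is interior to a ball $L_w(B)$ with $|w|=j$. On that ball $D\Phi_*^j=(\theta/\sigma)^j\,\mathrm{Id}$, by \eqref{ind}. Therefore
\begin{equation}\label{tangent}
\nabla_xW(t,\gamma_j(s))=-\kappa_j(s)\gamma_j'(s)\qquad\text{if }|s-\varsigma(t)|<2\theta^j,
\end{equation}
where $\kappa_j:=-(\sigma/\theta)^{2j}g_j'\ge0$. Note that $\cL^1(\{\kappa_j>0\})\le(N\sigma)^j\le\theta^j$.

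\smallskip\noindent{\bf Step 4: three smooth corrections.}
The first correction drives the solutions along the curves $\gamma_j$. Let
\[
A_j(s,y):=\int_0^s|\gamma_j'(r)|^2dr+\big\langle\gamma_j'(s),D_y\Phi_*^j(s,y_j)(y-y_j)\big\rangle .
\]
On each of the regions $s\le-1/2$ and $s\ge1/2$ this equals $s$ plus a constant. Hence $\partial_sA_j>0$ for all $s$ when $y$ lies in a small ball around $y_j$, of radius less than $\sigma^j/4$. These balls are disjoint for different $j$. Let $\chi_j\ge0$ be smooth, supported in the $j$-th ball, and equal to $1$ near $I_j\nu$, where $I_j$ is a short compact interval with left end $\sigma^j/2$. Set $v_j:=-\varsigma'(t)\chi_j(y)A_j(s,y)$. Then $\partial_sv_j\le0$, and \eqref{lane} and the chain rule give
\begin{equation}\label{drive}
\nabla_x\hat v_j(t,\gamma_j(s))=-\varsigma'(t)\gamma_j'(s)\qquad\text{if }|s-\varsigma(t)|<2\theta^j .
\end{equation}

The second correction removes unwanted critical points. Define
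\[
K_j:=\{(t,s,y):0\le s-\varsigma(t)\le\theta^j,\ y\in I_j\nu\},\qquad K:=\Delta\cup\{t\le1,\ s=-2\}\cup\bigcup_jK_j .
\]
The set $K$ is closed in $[0,3]\times X$. Take smooth functions $\beta_l\ge0$, $l\ge1$, with compact supports disjoint from $K$, whose positivity sets cover the complement of $K$. Put
\[
z_l(t,s,y):=-\int_{\varsigma(t)}^s\beta_l(t,r,y)\,dr .
\]
Whenever $K$ contains $(t,s,y)$, it contains the segment from this point to $(t,\varsigma(t),y)$. Hence $z_l$ vanishes near $K$.

Each $\hat v_j$ and $\hat z_l$ is smooth and is $O(1+|s|)$ together with its time derivative. So there are $\delta_l>0$ and $\bar\eps_j\downarrow0$ such that, whenever $0<\eps_j\le\bar\eps_j$, the series $\sum\eps_j\hat v_j+\sum\delta_l\hat z_l$ converges in $C^\infty_{\rm loc}$ and has the same growth property.

The third correction brings the solutions from a common initial datum to the curves $\gamma_j$. We choose a bounded smooth $P$, with $P=0$ on $(-\infty,0]$ and $P'>0$ on $(0,\infty)$, and \emph{define} $\eps_j$, in such a way that
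\begin{equation}\label{P}
\frac1{\eps_j}:=\int_{\sigma^j/2}^1\frac{d\varrho}{P'(\varrho)}\ge\frac1{\bar\eps_j},\qquad \int_{I_j}\frac{d\varrho}{P'(\varrho)}\ge\frac1{2\eps_j}.
\end{equation}
To construct $P'$, start from a smooth integrable function $P_0\ge0$ vanishing exactly on $(-\infty,0]$ and at the midpoints of the $I_j$. Add $\sum\eta_j\varphi_j$, where $\varphi_j\ge0$ is smooth, supported in $I_j$ and positive at its midpoint. As $\eta_j\downarrow0$, the integral of $1/P'$ over $I_j$ tends to $+\infty$. The $\eta_j>0$ can thus be chosen one after the other, so small that \eqref{P} holds and the sum is smooth and bounded.

Let $\psi\ge0$ be smooth, positive on $[0,1]$ and zero on $[2,3]$, with $\int_0^1\psi\ge\frac12$ and $\int_0^2\psi=1$. Put
\[
\mathfrak f:=f+\psi(t)P(|y|)+\sum_j\eps_jv_j+\sum_l\delta_lz_l,\qquad F_1:=\hat{\mathfrak f}.
\]
Then $F_1-W$ is smooth. Off $\Delta$, every term of $\mathfrak f$ has nonpositive $s$-derivative. We have $\partial_s\mathfrak f<0$ outside $K$ because of the $z_l$, and on $K_j\cap\{t>1\}$ because of $v_j$. The remaining points of $K\setminus\Delta$ have $t\le1$, $s<-1$ and $y\ne0$. At these points $\nabla_y\mathfrak f=\psi(t)P'(|y|)y/|y|\ne0$. Thus $F_1(t,\cdot)$ has no critical point other than $\gamma(t)$.

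\smallskip\noindent{\bf Step 5: coercivity.}
Let $H$ be smooth and nondecreasing, zero on $(-\infty,3]$, with $H(r)=r^2$ for large $r$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,3]$ and $\zeta=1$ on $[4,\infty)$. For $x=(s,y)$ set
\[
F_2:=F_1+H(|y|)+H(-s),\qquad F:=(1-\zeta(s))F_2+\zeta(s)\big(|x-5\mathbf e|^2-C_0\big),
\]
where $C_0$ is so large that $|x-5\mathbf e|^2-C_0\le F_2$ for $3\le s\le4$.

All these changes occur where $\Phi_t=\mathrm{id}$. The terms with $H$ preserve the signs found in Step 4, and $\partial_sF<0$ for $3\le s\le4$. Hence $\cC(t)\subset\{\gamma(t),5\mathbf e\}$. Moreover $F\ge c|x|^2-C$ with $c>0$, and $|\partial_tF|\le C(1+|x|)$. This proves (i).

\smallskip\noindent{\bf Step 6: the solutions.}
Let $u^0:=(-2,\nu)$. On $[0,2]$ define
\[
x_j(t):=(\varsigma(t),\varrho_j(t)\nu),\qquad \eps_j\dot\varrho_j=-\psi(t)P'(\varrho_j),\qquad\varrho_j(0)=1 .
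\]
Then $\int_{\varrho_j(t)}^1d\varrho/P'=\eps_j^{-1}\int_0^t\psi$. So $\varrho_j(t)\to0$ for $t>0$, and by \eqref{P} we have $\varrho_j(t)\in I_j$ on $[1,2]$ and $\varrho_j(2)=\sigma^j/2$. In particular $x_j(2)=\gamma_j(-1)$. On $[2,3]$ define
\[
x_j(t):=\gamma_j(s_j(t)),\qquad \dot s_j=\varsigma'(t)+\kappa_j(s_j)/\eps_j,\qquad s_j(2)=-1 .
\]
Since $s_j$ is increasing,
\[
0\le s_j(t)-\varsigma(t)\le\int_2^t\mathbf 1_{\{\kappa_j>0\}}(s_j)\,\dot s_j\,dr\le\theta^j .
\]
Thus $(t,\Phi_t^{-1}(x_j(t)))\in K\setminus\Delta$ for all $t\in[0,3]$, and $F=F_1$ near $x_j(t)$. The terms $z_l$, and the terms $v_i$ with $i\ne j$, do not contribute to the gradient there. For $t\le2$ we get $\nabla_xF(t,x_j)=(-\eps_j\varsigma',\psi P'(\varrho_j)\nu)$. For $t\ge2$, \eqref{tangent} and \eqref{drive} give $\nabla_xF(t,x_j)=-(\kappa_j(s_j)+\eps_j\varsigma')\gamma_j'(s_j)$. Hence $x_j$ solves \eqref{flow} with $\eps=\eps_j$. It is the only solution, because $F$ is smooth near its graph. Also $x_j(t)\to\gamma(t)$ for $t>0$.

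For fixed $\eps_j$, the piecewise affine interpolants of \eqref{scheme} are bounded and, by \eqref{EL}, equi-Lipschitz. Each of their uniform limits as $\tau\to0$ solves \eqref{flow}, so it equals $x_j$. We can therefore choose $\tau_j\le\eps_j/j$ with $\sup_t|u_j-x_j|\le1/j$. This proves (ii), with $u=\gamma$ on $(0,3]$.

Finally, $F-W$ and its first derivatives vanish on the graph of $\gamma$. By \eqref{lane}, at the points $(t,\Phi_t(\varsigma(t),y_j))$ we have $W=g_j(\varsigma(t))$ and $\partial_tW=0$. Letting $j\to\infty$ gives
\[
F(t,\gamma(t))=g_\infty(\varsigma(t)),\qquad \partial_tF(t,\gamma(t))=0,
\]
which is (iii).
\end{proof}

\end{document}
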